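\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\cLR}{c_{\mathrm{LR}}}

\title{Failure of almost existence for Hamiltonian chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Almost every compact energy level in $\C^{n}$ carries a periodic orbit. We show that the corresponding statement for chords with endpoints on a closed Lagrangian is false for every $n\ge 4$: an entire interval of levels can cross a Lagrangian torus transversally and carry no chord. For $n\ge 6$ this happens for arbitrarily small perturbations of the harmonic oscillator. We also show that, for $n\ge 4$, almost every product torus has infinite Lagrangian Hofer-Zehnder capacity inside a bounded domain, and that this capacity obeys no energy-capacity inequality even in $\C^{2}$. In contrast, chords exist at almost every energy if the Liouville form is exact on the intersections of the Lagrangian with the levels.
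\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

The \emph{almost existence theorem} of Hofer, Zehnder and Struwe (see \cite{HZ87,Str90} and \cite[\S4.2]{HZ94}) finds periodic orbits without any convexity or contact type assumption:
\begin{proposition}\label{prop:almost-existence}
  If $H:\C^{n}\to \R$ is smooth and proper, then $\set{H=c}$ carries a periodic orbit for almost every $c\in H(\C^{n})$.
\end{proposition}
This paper concerns the version of this statement with Lagrangian boundary conditions. A \emph{chord} of $H$ on a Lagrangian $L$ is a non-constant trajectory $x:[0,\tau]\to \C^{n}$ of $X_{H}$ with $x(0),x(\tau)\in L$. We call $\tau$ its \emph{duration} and $H(x(0))$ its \emph{energy}. Let us say that a level $\set{H=c}$ \emph{crosses} $L$ if $c\in H(L)$ is a regular value of $H|_{L}$.

Proposition \ref{prop:almost-existence} follows from the finiteness of the Hofer-Zehnder capacity of bounded sets. Lisi and Rieser \cite{LR20} introduced the counterpart of this capacity for chords. Given an open set $U$, call a function $H:U\to [0,m]$ \emph{admissible} if:
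\begin{enumerate}
\item $H$ is smooth and compactly supported in $U$,
\item the interiors of $\set{H=0}$ and of $\set{H=m}$ both meet $L$,
\item $H$ has no chord on $L$ of duration at most $1$.
\end{enumerate}
The \emph{Lagrangian Hofer-Zehnder capacity} is:
\begin{equation*}
  \cLR(U,L):=\sup\set{m:\text{there is an admissible }H:U\to [0,m]}.
\end{equation*}
(The convention in \cite{LR20} uses $m-H$ in place of $H$, which gives the same number.) Lisi and Rieser compute this capacity for $\R^{n}$ inside the ball and the cylinder, and show that its finiteness produces chords on almost every level crossing $L$. This leaves two questions about a general closed Lagrangian $L\subset \C^{n}$:
\begin{enumerate}
\item[(A)] Does almost every compact level crossing $L$ carry a chord?
\item[(B)] Is $\cLR(U,L)$ finite when $U$ is bounded? Is it controlled by the displacement energy of $U$?
\end{enumerate}
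To our knowledge these have been open. We answer both in the negative for every $n\ge 4$, with $L$ a torus.

\subsection{Examples}
\label{sec:examples}

The first two results below are proved in \S\ref{sec:levels} and the other two in \S\ref{sec:product-tori}.

\subsubsection{An interval of levels without chords}

\begin{theorem}\label{thm:interval}
  For each $n\ge 4$ there are a Lagrangian torus $L\subset \C^{n}$, a smooth proper function $H:\C^{n}\to \R$ which is bounded from below, and a non-empty open interval $J$ of regular values of $H$ such that, for every $c\in J$, the level $\set{H=c}$ crosses $L$ and carries no chord.

  Consequently, every non-empty open subset $U$ of a symplectic manifold of dimension at least $8$ contains a Lagrangian torus $L$ with $\cLR(U,L)=\infty$.
\end{theorem}

\subsubsection{Perturbations of the harmonic oscillator}

Convexity of the levels does not restore almost existence.

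\begin{theorem}\label{thm:convex}
  For each $n\ge 6$ there are a Lagrangian torus $L$ in a round sphere $\set{\pi\abs{z}^{2}=c_{0}}\subset \C^{n}$ and a compactly supported smooth function $G$ with the following property. For every $\epsilon>0$, the Hamiltonian:
  \begin{equation*}
    H_{\epsilon}=\pi\abs{z}^{2}+\epsilon G
  \end{equation*}
  satisfies $H_{\epsilon}(L)=[c_{0}-\epsilon,c_{0}+\epsilon]$, and each level with energy in $(c_{0}-\epsilon,c_{0}+\epsilon)$ crosses $L$ and carries no chord.
\end{theorem}
For small $\epsilon$ these levels are strictly convex. The proof also gives a closed coisotropic submanifold, containing $L$, which has no leafwise chord at any of these energies.

\subsubsection{Product tori}

Denote by $T(a_{1},\dots,a_{n})\subset \C^{n}$ the product of the round circles enclosing areas $a_{1},\dots,a_{n}$.

\begin{theorem}\label{thm:product}
  Let $n\ge 4$. Suppose that $a_{1}<\min\set{a_{2},a_{3},a_{n}}$ and that:
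  \begin{equation*}
    (a_{2}-a_{1})/(a_{3}-a_{1})\text{ is irrational}.
  \end{equation*}
  Then $\cLR(U,T(a_{1},\dots,a_{n}))=\infty$ for every sufficiently large ball $U$ centered at the origin.
\end{theorem}
After reordering the factors, the hypothesis holds for Lebesgue almost every $(a_{1},\dots,a_{n})$.

\emph{Remark}. The capacity $\cLR$ bounds the relative Gromov width from above, up to a factor of $2$; see \cite{LR20}. Dimitroglou Rizell \cite{Dim15} found closed Lagrangians whose relative width in all of $\C^{n}$ is infinite. Theorem \ref{thm:product} has a different origin. Relative widths are finite in any bounded domain, and for tori they are finite even in $\C^{n}$ by \cite{BM14}.

\subsubsection{Dimension four}

In $\C^{2}$ we obtain a weaker conclusion. Denote by $D(a)\subset \C$ the open disk of area $a$.

\begin{theorem}\label{thm:four}
  For $0<a<1/2$ we have:
  \begin{equation*}
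    \cLR(D(3)\times D(13),T(a,6))\ge \frac{1}{4a}-\frac{1}{2}.
  \end{equation*}
\end{theorem}
Thus $\cLR(U,L)$ admits no bound depending on $U$ alone. In particular, an energy-capacity inequality for $\cLR$, such as the one proved in \cite{HLS15} for the zero section of a cotangent bundle, requires some hypothesis on $L$.

\subsection{Suspending a Lagrangian which is slow to return}
\label{sec:intro-suspension}

Theorems \ref{thm:product} and \ref{thm:four} come from a general lower bound.

\begin{theorem}\label{thm:suspension}
  Let $\Lambda\subset B(R)\subset \C^{m}$ be a closed Lagrangian. Let $\varphi$ be the time-one map of a Hamiltonian $F$ which is compactly supported in $(0,1)\times B(R)$ and satisfies $\abs{F}\le E$. If $\varphi^{k}(\Lambda)\cap \Lambda=\emptyset$ for $k=1,\dots,N$, then:
  \begin{equation*}
    \cLR(B(R+1)\times D(2A+1),\Lambda\times T(A))\ge N/4
  \end{equation*}
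  for every $A\ge 2E+2$.
\end{theorem}
The domain and the Lagrangian in the conclusion do not depend on $\varphi$. To get infinite capacity it is therefore enough to find a different $\varphi$ for each $N$, as long as $R$ and $E$ remain bounded.

\subsection{Exact slices}
\label{sec:intro-exact}

All of the above depends on the periods of the Liouville form $\lambda$ on the slices $L\cap \set{H=c}$. Let $\tau(c)\in [0,\infty]$ be the infimal duration of a chord of energy $c$. Let $e(U)$ be the supremum of the displacement energies of the compact subsets of $U$.

\begin{theorem}\label{thm:exact}
  Let $L\subset \C^{n}$ be a properly embedded Lagrangian, let $H$ be smooth and proper, and let $J$ be a bounded open interval of energies whose levels cross $L$. If $\lambda$ is exact on some component of $L\cap \set{H=c}$, for some $c\in J$, then:
  \begin{equation*}
    \int_{J}\tau(c)\,\d c\le e(H^{-1}(J))<\infty.
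  \end{equation*}
  In particular, almost every level with energy in $J$ carries a chord.
\end{theorem}
This applies, for instance, to every simply connected $L$. The proof is in \S\ref{sec:exact}.

\subsection{Comparison with earlier work}
\label{sec:earlier}

The closest earlier result is the counterexample of Bro\'ci\'c and Shelukhin \cite{BS24} to Lagrangian Poincar\'e recurrence: in dimension at least six, a Lagrangian can be disjoint from all of its iterates under a Hamiltonian diffeomorphism. Theorem \ref{thm:interval} uses the same phenomenon, namely Lagrangian tori which are prevented from returning because their periods keep changing. Here it has to take place inside each level of an autonomous system, and the tori in the different levels have to fit together into one closed Lagrangian.

The moves of product tori used for Theorem \ref{thm:product} are those of Chekanov's classification \cite{Che96}; see also Brendel's symmetric probes \cite{Bre23}. We show that any finite number of steps of the Euclidean algorithm can be performed by iterating one map, whose Hamiltonian is bounded independently of the number of steps.

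Theorem \ref{thm:convex} is proved by realizing Zehnder's aperiodic torus \cite{Zeh87} as the reduction of a compact coisotropic submanifold. Presenting symplectic manifolds as reductions of $\C^{n}$ is an idea of Gotay and Tuynman \cite{GT89}.

Theorem \ref{thm:exact} adapts Mohnke's proof of the chord conjecture for the sphere \cite{Moh01}, with the energy replacing the Liouville coordinate. Our examples do not contradict his theorem, since their slices are not Legendrian.

We do not decide question (A), or the finiteness in question (B), for $n=2,3$. Nor do we decide them for Lagrangians whose periods form a non-trivial discrete group.

\subsection{Conventions}
\label{sec:conventions}

On $\C^{n}$ we write $I_{j}=\pi\abs{z_{j}}^{2}$ and $\theta_{j}=\arg(z_{j})/2\pi\in \R/\Z$, so that $\omega=\sum \d I_{j}\wedge \d\theta_{j}$ and $\lambda=\sum I_{j}\d\theta_{j}$. The ball $B(R)$ is the open set $\set{\sum I_{j}<R}$. Hamiltonian vector fields are defined by $\omega(-,X_{H})=\d H$, so $I_{j}$ generates $z_{j}\mapsto e^{2\pi i t}z_{j}$. Cotangent bundles carry the form $\d p\wedge \d q$.

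We will use the following observation. A chord of $f\circ H$ of duration $\tau$ lying in $\set{H=c}$ has $f'(c)\ne 0$. After reparametrizing it, and reversing it if $f'(c)<0$, one obtains a chord of $H$ of duration $\abs{f'(c)}\tau$.

\section{Levels without chords}
\label{sec:levels}

\subsection{Proof of Theorem \ref{thm:interval}}

We first build the example in a model space, and then place the model inside $\C^{4}$.

\subsubsection{The model}

Consider the symmetric matrix:
\begin{equation*}
  M=\begin{bmatrix}2&1\\1&1\end{bmatrix},
\end{equation*}
and fix $\mu\ne 0$ with $M\mu=\nu\mu$, where $\nu=(3+\sqrt{5})/2>1$. Let $S$ be the quotient of $T^{2}\times \R$ by $(q,s)\mapsto (Mq,s-1)$. It is a closed orientable $3$-manifold, and $T^{*}S$ is the quotient of $T^{*}T^{2}\times T^{*}\R$ by:
\begin{equation}\label{eq:deck}
  (q,p,s,\sigma)\mapsto (Mq,M^{-1}p,s-1,\sigma).
\end{equation}
The region $\set{0<s<1}$ is an open subset of $T^{*}S$. On $T^{*}S\times \C$, with $w$ the coordinate on $\C$, define:
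\begin{equation*}
  K=\sigma+\pi\abs{w}^{2}.
\end{equation*}
Its flow lifts to the flow $(q,p,s+t,\sigma,e^{2\pi i t}w)$ on the cover.

Choose two embedded circles:
\begin{enumerate}
\item $\gamma\subset \set{0<s<1,\ \abs{\sigma}<3}\subset T^{*}\R$, whose intersection with $\set{\abs{\sigma}\le 2}$ consists of the two segments $s=1/4$ and $s=3/4$,
\item $\gamma'\subset \set{\mathrm{Re}(w)>0,\ \pi\abs{w}^{2}<1}\subset \C$.
\end{enumerate}
Then $L_{0}=\set{p=\mu}\times \gamma\times \gamma'$ is a Lagrangian $4$-torus in $T^{*}S\times \C$.

\begin{lemma}\label{lem:model}
  The forward trajectories of $K$ starting on $L_{0}$ remain in a fixed compact set $\mathcal{C}$. For $0<c<1$, the level $\set{K=c}$ crosses $L_{0}$ and carries no chord.
\end{lemma}
\begin{proof}
  Consider a forward trajectory starting on $L_{0}$, at a time when its lift satisfies $k\le s<k+1$; here $k\ge 0$. By \eqref{eq:deck}, its representative in $\set{0\le s<1}$ has:
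  \begin{equation}\label{eq:momentum}
    p=\nu^{-k}\mu.
  \end{equation}
  Since $\sigma$ and $\abs{w}$ are conserved, we can take $\mathcal{C}$ to be the image of the compact set $\set{\abs{p}\le \abs{\mu},\ 0\le s\le 1,\ \abs{\sigma}\le 3,\ \pi\abs{w}^{2}\le 1}$.

  A point of $L_{0}$ with energy $c\in (0,1)$ has $\abs{\sigma}<1$, and therefore lies over one of the two segments of $\gamma$. Such points exist. At each of them $\partial_{\sigma}$ is tangent to $L_{0}$ and $\d K(\partial_{\sigma})=1$. Thus the level crosses $L_{0}$.

  Suppose there is a chord of energy $c$. Its terminal point has $p=\mu$, so $k=0$ in \eqref{eq:momentum}. Since $s$ increases at unit speed, the chord goes from $s=1/4$ to $s=3/4$ and has duration $1/2$. During this time $w$ is sent to $-w$. This is impossible, because $\gamma'$ and $-\gamma'$ are disjoint.
\end{proof}

\subsubsection{Embedding the model}

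\begin{lemma}\label{lem:embedding}
  A neighborhood of $S\times \set{0}$ in $T^{*}S\times \C$ embeds symplectically into $\C^{4}$.
\end{lemma}
\begin{proof}
  The Gromov-Lees theorem \cite{Lee76} says that a closed $k$-manifold with trivial complexified tangent bundle admits a Lagrangian immersion into $\C^{k}$. An orientable $3$-manifold is parallelizable, so there is a Lagrangian immersion $\iota:S\to \C^{3}$. After a small perturbation, its only self-intersections are finitely many double points. Pick $f:S\to \R$ taking different values at the two preimages of each double point. Then $(\iota,f):S\to \C^{3}\times \C$ is an embedding, and it is isotropic because $f$ is real-valued.

  Its symplectic normal bundle $V=TS^{\omega}/TS$ has rank two, and $(TS\otimes \C)\oplus V$ is trivial. Since $TS$ is trivial, $c_{1}(V)=0$, and so $V$ is trivial. By Weinstein's isotropic neighborhood theorem \cite{Wei77}, two isotropic embeddings of $S$ with isomorphic symplectic normal bundles have symplectomorphic neighborhoods. Apply this to $(\iota,f)$ and to $S\times \set{0}\subset T^{*}S\times \C$.
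\end{proof}

\subsubsection{Conclusion of the proof}

The map $(p,\sigma,w)\mapsto (\delta p,\delta\sigma,\delta^{1/2}w)$ multiplies both the symplectic form and $K$ by $\delta$, and commutes with the flow of $K$. For small $\delta>0$ it sends $\mathcal{C}$ into the neighborhood of Lemma \ref{lem:embedding}. Let $L\subset \mathcal{C}'\subset \C^{4}$ be the resulting images of $L_{0}\subset \mathcal{C}$. Choose a smooth proper $H:\C^{4}\to \R$, bounded from below, which agrees with $K$ near $\mathcal{C}'$.

The forward trajectories of $K$ from $L$ remain in $\mathcal{C}'$, so they are also the forward trajectories of $H$. By Lemma \ref{lem:model}, every level of $H$ with energy in $(0,\delta)$ crosses $L$ and carries no chord.

If $n>4$, replace $L$ by $L\times T(1,\dots,1)$ and $H$ by $H+\sum_{j>4}(I_{j}-1)$. A chord of the new system with energy in $(0,\delta)$ would project to a chord of the old one with the same energy. Finally, the critical values of a proper function form a closed set, which has measure zero by Sard's theorem. Hence $(0,\delta)$ contains an open interval $J$ of regular values. This proves the first assertion.

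For the second, let $f:\R\to [0,m]$ be non-increasing from $m$ to $0$, with $f'$ compactly supported in $J$. By \S\ref{sec:conventions}, $f\circ H$ has no chords at all. Since $J\subset H(L)$, it is admissible in any ball which contains $L$ and $\set{H\le \sup J}$. As $m$ is arbitrary, this ball has infinite capacity relative to $L$. After rescaling, the ball fits in a Darboux chart of any given open set $U$, and admissible functions extend by zero to admissible functions on $U$.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:convex}}

\subsubsection{Reduction of trajectories}

Let $Z\subset \C^{n}$ be a closed coisotropic submanifold. A \emph{reduction} of $Z$ is a submersion $\rho:Z\to (Y,\Omega)$ onto a symplectic manifold such that $\omega|_{Z}=\rho^{*}\Omega$. In this case $\ker \d\rho=TZ^{\omega}$. We recall a standard fact.

\begin{lemma}\label{lem:reduction}
  If $H|_{Z}=h\circ \rho$, then $Z$ is invariant under the flow of $H$, and $\rho$ sends trajectories of $H$ to trajectories of $h$.
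\end{lemma}
\begin{proof}
  For $v\in TZ^{\omega}$ we have $\omega(v,X_{H})=\d h(\d\rho(v))=0$. Hence $X_{H}$ is tangent to $Z$. For all $v\in TZ$ we then have:
  \begin{equation*}
    \Omega(\d\rho(v),\d\rho(X_{H}))=\omega(v,X_{H})=\d h(\d\rho(v)),
  \end{equation*}
  and so $\d\rho(X_{H})=X_{h}$.
\end{proof}

\subsubsection{The two-torus as a reduction}

\begin{lemma}\label{lem:cubic}
  The sphere $\partial B(1)\subset \C^{3}$ contains a closed coisotropic submanifold $Z_{1}$ with a reduction:
  \begin{equation*}
    \rho_{1}:Z_{1}\to ((\R/\Z)^{2},A\,\d x\wedge \d y),
  \end{equation*}
  for some $A>0$, such that $\rho_{1}^{-1}\set{y=0}$ is a $3$-torus.
\end{lemma}
\begin{proof}
  The restriction of $\omega$ to $\partial B(1)$ is the pullback of the Fubini-Study form under the Hopf map. Let $C\subset \C P^{2}$ be a smooth cubic curve; it is a symplectic $2$-torus, with area form $\omega_{C}$.

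  A neighborhood of $C$ is symplectomorphic to a disk bundle $\mathrm{pr}:\mathcal{N}\to C$ with the form $\mathrm{pr}^{*}\omega_{C}+\d(r\alpha)$. Here $r$ is the fiberwise action coordinate, and $\alpha$ is a connection form with $\d\alpha=\mathrm{pr}^{*}\Theta$. On the circle bundle $\Sigma=\set{r=r_{0}}$ the symplectic form restricts to $\mathrm{pr}^{*}(\omega_{C}+r_{0}\Theta)$. For small $r_{0}>0$ the form $\omega_{C}+r_{0}\Theta$ is an area form, and by Moser's theorem it equals $A\,\d x\wedge \d y$ in suitable coordinates.

  Let $Z_{1}$ be the inverse image of $\Sigma$ under the Hopf map, and let $\rho_{1}$ be the composition $Z_{1}\to \Sigma\to C$. Then $\omega|_{Z_{1}}=\rho_{1}^{*}(A\,\d x\wedge \d y)$. The kernel of this form has rank $2$, which is the codimension of $Z_{1}$, so $Z_{1}$ is coisotropic.

  The part of $\Sigma$ over $\set{y=0}$ is a Lagrangian $2$-torus in $\C P^{2}$. Up to sign, the Fubini-Study form represents the Euler class of the Hopf bundle, so this bundle is trivial over that torus. Hence $\rho_{1}^{-1}\set{y=0}$ is a $3$-torus.
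\end{proof}

\subsubsection{Conclusion of the proof}

Fix an irrational number $\kappa>0$ and set:
\begin{equation*}
  Z=Z_{1}\times \kappa^{1/2}Z_{1}\times T(1,\dots,1)\subset \C^{3}\times \C^{3}\times \C^{n-6}.
\end{equation*}
This closed coisotropic submanifold lies in $\set{\pi\abs{z}^{2}=c_{0}}$, with $c_{0}=\kappa+n-5$. It has a reduction $\rho$ onto the torus:
\begin{equation*}
  ((\R/\Z)^{4},\ A\,\d x_{1}\wedge \d y_{1}+\kappa A\,\d x_{2}\wedge \d y_{2}).
\end{equation*}
By Lemma \ref{lem:cubic}, $L=\rho^{-1}\set{y_{1}=y_{2}=0}$ is a Lagrangian $n$-torus. Let:
\begin{equation*}
  h=\cos 2\pi(x_{1}+x_{2}),
\end{equation*}
and let $G$ be any compactly supported extension of $h\circ \rho$ to $\C^{n}$. Then $H_{\epsilon}$ restricts to $(c_{0}+\epsilon h)\circ \rho$ on $Z$. In particular $H_{\epsilon}(L)=[c_{0}-\epsilon,c_{0}+\epsilon]$, and the only critical values of $H_{\epsilon}|_{L}$ are the two endpoints.

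Consider a trajectory starting on $Z$ with energy in $(c_{0}-\epsilon,c_{0}+\epsilon)$. By Lemma \ref{lem:reduction} it remains in $Z$, and along its projection $x_{1},x_{2}$ are constant and:
\begin{equation*}
  (y_{1},y_{2})(t)=(y_{1},y_{2})(0)+tv\,(1,\kappa^{-1}),\qquad v=-\frac{2\pi\epsilon}{A}\sin 2\pi(x_{1}+x_{2})\ne 0.
\end{equation*}
Since $\kappa$ is irrational, $tv(1,\kappa^{-1})\in \Z^{2}$ only if $t=0$. Thus the trajectory never returns to the leaf of $Z$ on which it started, and if it started on $L$ it never returns to $L$.\hfill$\square$

\section{The capacity of product tori}
\label{sec:product-tori}

\subsection{Proof of Theorem \ref{thm:suspension}}

Write points of $\C^{m}\times \C$ as $(z,w)$, and let $I,\theta$ be the action and angle coordinates of $w$. Extend $F$ to be $1$-periodic in time. Pick $\beta:\R\to [0,1]$ with $\beta(I)=0$ for $I\le 1/2$ and $\beta(I)=1$ for $I\ge 1$, and define the smooth function:
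\begin{equation*}
  K(z,w)=I+2\beta(I)F(2\theta,z).
\end{equation*}
Then $\abs{K-I}\le 2E$, and $B(R)\times \C$ is invariant under the flow of $K$.

Let $J=(2E+1,2E+2)$. On $K^{-1}(J)$ we have $1<I<4E+2$, and so Hamilton's equations there include:
\begin{equation}\label{eq:suspension}
  \dot{\theta}=1,\qquad \dot{z}=2X_{F(2\theta,-)}(z).
\end{equation}

Choose an embedded circle $\gamma\subset D(2A+1)$, enclosing area $A$, whose intersection with $\set{I\le 4E+3}$ is the real diameter of that disk. Since $2A\ge 4E+4$, such a circle is obtained from the boundary of the upper half of $D(2A)$ by rounding the corners and pushing the circular arc slightly outwards. Set $L=\Lambda\times \gamma$.

\begin{lemma}\label{lem:slow}
  Every chord of $K$ on $L$ with energy in $J$ has duration greater than $N/2$.
\end{lemma}
\begin{proof}
  The endpoints lie over the real diameter, so they have $\theta\in \set{0,1/2}$. By \eqref{eq:suspension}, the duration is $k/2$ for an integer $k\ge 1$, and $z(k/2)=\varphi^{k}(z(0))$. Both $z(0)$ and $z(k/2)$ lie in $\Lambda$, so $k>N$.
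\end{proof}

Let $f:\R\to [0,1]$ be non-increasing from $1$ to $0$, with $f'$ compactly supported in $J$ and $\abs{f'}\le 2$. Let $\chi:\C^{m}\to [0,1]$ equal $1$ on $B(R)$ and have compact support in $B(R+1)$. Define:
\begin{equation*}
  H=\frac{N}{4}\,\chi(z)\,f(K(z,w)).
\end{equation*}
This is compactly supported in $U=B(R+1)\times D(2A+1)$. It equals $N/4$ near $\Lambda\times \set{0}\subset L$, and vanishes near the points of $L$ with $I=4E+3$.

On the invariant open set $B(R)\times \C$, which contains $L$, we have $H=(N/4)f\circ K$. By \S\ref{sec:conventions}, a chord of $H$ of duration at most $1$ would give a chord of $K$ with energy in $J$ and duration at most $N/2$. Lemma \ref{lem:slow} excludes this, so $\cLR(U,L)\ge N/4$.

Two embedded circles in $D(2A+1)$ which enclose the same area differ by an area-preserving diffeomorphism of that disk. Thus $(U,L)$ is symplectomorphic to $(U,\Lambda\times T(A))$.\hfill$\square$

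\subsection{Proof of Theorem \ref{thm:four}}

Let $N=\lceil 1/a\rceil-2$. Then $N\ge 1$ and $N+1<1/a$. The sector:
\begin{equation*}
  \set{0<I<1,\ 0<\theta<1/(N+1)}\subset \C
\end{equation*}
has area greater than $a$, so it contains an embedded circle $\Lambda$ enclosing area $a$. Let:
\begin{equation*}
  F(t,z)=\beta(t)\chi(I)I/(N+1),
\end{equation*}
where $\beta:(0,1)\to [0,2]$ has compact support and integral $1$, and $\chi:\R\to [0,1]$ equals $1$ for $I\le 1$ and $0$ for $I\ge 3/2$. Then $\abs{F}\le 2$. The time-one map rotates $D(1)$ by $1/(N+1)$ of a turn, so its first $N$ iterates displace $\Lambda$.

Apply Theorem \ref{thm:suspension} with $R=E=2$ and $A=6$, and identify $\Lambda$ with $T(a)$ by an area-preserving diffeomorphism of $D(3)$. The resulting lower bound is $N/4\ge 1/(4a)-1/2$.\hfill$\square$

\subsection{Moving product tori}
\label{sec:moves}

We give explicit Hamiltonians for the moves of \cite{Che96}, because we need to bound them.

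\subsubsection{Two exchanges}

On $\C^{2}$ consider:
\begin{equation*}
  Q(u,v)=\frac{\pi}{4}\abs{u-v}^{2}.
\end{equation*}
Its flow fixes $u+v$ and multiplies $u-v$ by $e^{\pi i t}$. The flow is therefore unitary, and its time-one map exchanges $u$ and $v$. We also have:
\begin{equation}\label{eq:Q-bound}
  0\le Q(u,v)\le (\pi\abs{u}^{2}+\pi\abs{v}^{2})/2.
\end{equation}
On the subset $\set{z_{2}\ne 0}$ of $\C^{3}$ define the twisted version:
\begin{equation*}
  P(z_{1},z_{2},z_{3})=Q(e^{2\pi i\theta_{2}}z_{1},z_{3}).
\end{equation*}

\begin{lemma}\label{lem:move}
  The flow of $P$ preserves $I_{2}-I_{1}$ and $I_{1}+I_{3}$, and is complete on $\set{I_{2}>I_{1}}$. If $x_{2}>x_{1}$, its time-one map sends $T(x_{1},x_{2},x_{3})$ onto $T(x_{3},x_{2}-x_{1}+x_{3},x_{1})$.
\end{lemma}
\begin{proof}
  The function $P$ is invariant under the circle actions generated by $I_{2}-I_{1}$ and $I_{1}+I_{3}$, so both are conserved. A joint level set on which $I_{2}-I_{1}>0$ is a compact subset of $\set{z_{2}\ne 0}$, which gives completeness.

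  Since $P$ is independent of $I_{2}$, the angle $\theta_{2}$ is constant along trajectories. The pair $(e^{2\pi i\theta_{2}}z_{1},z_{3})$ therefore follows the flow of $Q$, and the time-one map exchanges the values of $I_{1}$ and $I_{3}$. Conservation of $I_{2}-I_{1}$ then determines the new value of $I_{2}$. Thus the first torus is embedded into the second, and an embedding between closed connected manifolds of the same dimension is surjective.
\end{proof}

Following this move by the exchange of $z_{1}$ and $z_{3}$, and cutting off, we obtain a compactly supported Hamiltonian diffeomorphism which acts by:
\begin{equation}\label{eq:add}
  T(x_{1},x_{2},x_{3})\mapsto T(x_{1},x_{2}+(x_{3}-x_{1}),x_{3}),\qquad\text{provided }x_{2}>x_{1}.
\end{equation}
The same holds for any three factors of a product torus in $\C^{n}$.

\subsubsection{The Euclidean algorithm}

Let $m\ge 3$, and suppose $a_{1},\dots,a_{m}>0$ are such that $b_{0}=a_{2}-a_{1}$ and $c_{0}=a_{3}-a_{1}$ are positive and have irrational ratio. Define:
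\begin{equation*}
  b_{k+1}=\abs{b_{k}-c_{k}},\qquad c_{k+1}=\min\set{b_{k},c_{k}}.
\end{equation*}
By induction, $b_{k}$ and $c_{k}$ are positive and have irrational ratio. The sequence $b_{k}+c_{k}$ is strictly decreasing, since $b_{k+1}+c_{k+1}=\max\set{b_{k},c_{k}}$. Consequently the tori:
\begin{equation*}
  \Lambda_{k}=T(a_{1},a_{1}+b_{k},a_{1}+c_{k},a_{4},\dots,a_{m})
\end{equation*}
are pairwise disjoint. All of them lie in $\set{\sum I_{j}\le \ell}$, where $\ell=a_{1}+\dots+a_{m}$.

\begin{lemma}\label{lem:euclid}
  For every $N$ there is a Hamiltonian $F$, compactly supported in $(0,1)\times B(4\ell)$ and satisfying $\abs{F}\le 8\ell$, whose time-one map sends $\Lambda_{k}$ onto $\Lambda_{k+1}$ for $k=0,\dots,N-1$.
\end{lemma}
\begin{proof}
  The function $I_{2}+I_{3}$ takes the value $s_{k}=2a_{1}+b_{k}+c_{k}$ on $\Lambda_{k}$, and these values are distinct. Choose smooth functions $\eta,\chi:\R\to [0,1]$ such that:
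  \begin{enumerate}
  \item for $k<N$, we have $\eta=1$ near $s_{k}$ if $b_{k}<c_{k}$, and $\eta=0$ near $s_{k}$ if $b_{k}>c_{k}$,
  \item $\chi=0$ near $(-\infty,0]$, and $\chi=1$ near $\set{b_{1},\dots,b_{N}}$.
  \end{enumerate}
  Consider the following functions on $\C^{m}$:
  \begin{equation*}
    F_{1}=\eta(I_{2}+I_{3})\,Q(z_{2},z_{3}),\qquad F_{2}=Q(z_{1},z_{3}),\qquad F_{3}=\chi(I_{2}-I_{1})\,P.
  \end{equation*}
  The last one is smooth because $\chi(I_{2}-I_{1})$ vanishes near $\set{z_{2}=0}$. The arguments of $\eta$ and $\chi$ are conserved by the flows of $F_{1}$ and $F_{3}$, respectively.

  Fix $k<N$, and abbreviate $b^{+}=\max\set{b_{k},c_{k}}$ and $b^{-}=\min\set{b_{k},c_{k}}$. The three time-one maps, applied in order, send $\Lambda_{k}$ to the product tori whose first three areas are:
  \begin{equation*}
    \begin{aligned}
      &(a_{1},\ a_{1}+b^{+},\ a_{1}+b^{-})&&\text{after }F_{1},\\
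      &(a_{1}+b^{-},\ a_{1}+b^{+},\ a_{1})&&\text{after }F_{2},\\
      &(a_{1},\ a_{1}+b^{+}-b^{-},\ a_{1}+b^{-})&&\text{after }F_{3}.
    \end{aligned}
  \end{equation*}
  In the third step $I_{2}-I_{1}=b^{+}-b^{-}=b_{k+1}$, so $\chi=1$ near the trajectories and Lemma \ref{lem:move} applies. The final torus is $\Lambda_{k+1}$.

  The first two flows preserve $\sum I_{j}$. During the third, $I_{1}+I_{3}$ is constant and $I_{2}$ increases by at most $a_{1}$. Hence all of these trajectories remain in $B(3\ell)$. They are unaffected if we multiply each $F_{j}$ by a function $\zeta:\C^{m}\to [0,1]$ which equals $1$ on $B(3\ell)$ and has compact support in $B(4\ell)$. By \eqref{eq:Q-bound} we have $\abs{\zeta F_{j}}\le 2\ell$.

  Finally, choose $\beta_{j}:(0,1)\to [0,4]$ with integral $1$ and compact support in $((j-1)/3,j/3)$. Then $F=\sum_{j=1}^{3}\beta_{j}(t)\,\zeta F_{j}$ has the required properties.
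\end{proof}

\subsection{Proof of Theorem \ref{thm:product}}

Let $m=n-1$ and $\Lambda=T(a_{1},\dots,a_{m})$, and keep the notation of \S\ref{sec:moves}, so that $\Lambda=\Lambda_{0}$. Fix an integer $j\ge 0$ so large that:
\begin{equation*}
  A:=a_{n}+j(a_{2}-a_{1})\ge 16\ell+2,
\end{equation*}
and set $V=B(4\ell+1)\times D(2A+1)$.

For each $N$, the time-one map $\varphi$ from Lemma \ref{lem:euclid} satisfies $\varphi^{k}(\Lambda)=\Lambda_{k}$ for $1\le k\le N$, and these tori are disjoint from $\Lambda$. Theorem \ref{thm:suspension}, with $R=4\ell$ and $E=8\ell$, gives $\cLR(V,\Lambda\times T(A))\ge N/4$. Since $V$ and $A$ do not depend on $N$, we conclude:
\begin{equation*}
  \cLR(V,\Lambda\times T(A))=\infty.
\end{equation*}

Because $a_{n}>a_{1}$, we can apply \eqref{eq:add} to the coordinates $(z_{1},z_{n},z_{2})$ a total of $j$ times. This gives a compactly supported Hamiltonian diffeomorphism $\psi$ of $\C^{n}$ which sends $T(a_{1},\dots,a_{n})$ to $\Lambda\times T(A)$. The set $\psi^{-1}(V)$ is bounded, and any ball $U$ containing it satisfies $\cLR(U,T(a_{1},\dots,a_{n}))=\infty$.\hfill$\square$

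\section{Almost existence for exact slices}
\label{sec:exact}

In this section we prove Theorem \ref{thm:exact}. We use the following theorem of Chekanov \cite{Che98}: if $L'\subset \C^{n}$ is a closed Lagrangian on which all periods of $\lambda$ lie in $A\Z$, where $A>0$, then the displacement energy of $L'$ is at least $A$.

\subsection{The flow-out of the Lagrangian}

The map $H:L\cap H^{-1}(J)\to J$ is a proper submersion, and hence a trivial fiber bundle. Let $W\cong \Lambda\times J$ be the component containing the given component $\Lambda$ of a slice on which $\lambda$ is exact. Since $\lambda|_{L}$ is closed, $\lambda$ is exact on all of $W$.

Let $\varphi_{s}$ be the flow of $H$, and define:
\begin{equation*}
  \Phi:(L\cap H^{-1}(J))\times \R\to H^{-1}(J),\qquad \Phi(x,s)=\varphi_{s}(x).
\end{equation*}
Because $L$ is Lagrangian, $X_{H}$ is tangent to $L$ exactly at the critical points of $H|_{L}$. There are none over $J$, so $\Phi$ is an immersion. Moreover $\omega|_{L}=0$ and $\omega(-,X_{H})=\d H$ imply:
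\begin{equation}\label{eq:pullback}
  \Phi^{*}\omega=\d H\wedge \d s.
\end{equation}

\begin{lemma}\label{lem:lsc}
  The function $\tau:J\to [0,\infty]$ is positive and lower semicontinuous.
\end{lemma}
\begin{proof}
  Consider chords from $x_{k}$ to $x_{k}'$ whose energies converge to $c\in J$ and whose durations $\tau_{k}$ converge to $\tau_{\infty}<\infty$. By properness, we may assume that $x_{k}\to x$ and $x_{k}'\to x'$ in $L$.

  If $\tau_{\infty}=0$, then $x=x'$, and the identity $\Phi(x_{k},\tau_{k})=\Phi(x_{k}',0)$ contradicts the injectivity of $\Phi$ near $(x,0)$. Thus $\tau_{\infty}>0$, and there is a chord from $x$ to $x'$ of energy $c$ and duration $\tau_{\infty}$. Both assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}

Fix a number $A$ with $0<A<\int_{J}\tau(c)\,\d c$. By Lemma \ref{lem:lsc} and monotone convergence, there are a compact interval $J'\subset J$ and a continuous function $g$ on $J'$ with $0<g<\tau$ and $\int_{J'}g>A$. Hence the region $\set{(c,s):c\in J,\ 0<s<\tau(c)}$ contains a smoothly embedded closed disk $\mathcal{D}$ of area $A$.

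Regard $\Lambda\times \mathcal{D}$ as a subset of $\Lambda\times J\times \R\cong W\times \R$. The map $\Phi$ is injective on this subset. Indeed, suppose $\varphi_{s}(x)=\varphi_{s'}(x')$. Then $x$ and $x'$ have the same energy $c$. If $s\ne s'$, they are joined by a chord of duration $\abs{s-s'}<\tau(c)$, which is impossible. Thus $s=s'$ and $x=x'$.

It follows from \eqref{eq:pullback} that $L'=\Phi(\Lambda\times \partial \mathcal{D})$ is a closed embedded Lagrangian in $H^{-1}(J)$. Its first homology is generated by loops in the $\Lambda$ factor and by the loop $\partial \mathcal{D}$. The periods of $\lambda$ on the former vanish, because $\lambda|_{W}$ is exact and Hamiltonian flows preserve periods. The period on the latter is $\pm A$, by \eqref{eq:pullback} and Stokes' theorem.

Chekanov's theorem now gives $A\le e(H^{-1}(J))$. This last number is finite because $H^{-1}(J)$ is bounded. Letting $A$ increase to $\int_{J}\tau(c)\,\d c$ completes the proof.\hfill$\square$

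\begin{thebibliography}{Dim15}

\bibitem[BM14]{BM14}
M.~S. Borman and M.~McLean, \emph{Bounding Lagrangian widths via geodesic paths}, Compos. Math. \textbf{150} (2014), 2143--2183.

\bibitem[Bre23]{Bre23}
J.~Brendel, \emph{Hamiltonian classification of toric fibres and symmetric probes}, arXiv:2302.00334, 2023.

\bibitem[BS24]{BS24}
F.~Bro\'ci\'c and E.~Shelukhin, \emph{A counterexample to Lagrangian Poincar\'e recurrence}, arXiv:2409.14225, 2024.

\bibitem[Che96]{Che96}
Yu.~V. Chekanov, \emph{Lagrangian tori in a symplectic vector space and global symplectomorphisms}, Math. Z. \textbf{223} (1996), 547--559.

\bibitem[Che98]{Che98}
Yu.~V. Chekanov, \emph{Lagrangian intersections, symplectic energy, and areas of holomorphic curves}, Duke Math. J. \textbf{95} (1998), 213--226.

\bibitem[Dim15]{Dim15}
G.~Dimitroglou Rizell, \emph{Exact Lagrangian caps and non-uniruled Lagrangian submanifolds}, Ark. Mat. \textbf{53} (2015), 37--64.

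\bibitem[GT89]{GT89}
M.~J. Gotay and G.~M. Tuynman, \emph{$\R^{2n}$ is a universal symplectic manifold for reduction}, Lett. Math. Phys. \textbf{18} (1989), 55--59.

\bibitem[HLS15]{HLS15}
V.~Humili\`ere, R.~Leclercq, and S.~Seyfaddini, \emph{Coisotropic rigidity and $C^{0}$-symplectic geometry}, Duke Math. J. \textbf{164} (2015), 767--799.

\bibitem[HZ87]{HZ87}
H.~Hofer and E.~Zehnder, \emph{Periodic solutions on hypersurfaces and a result by C.~Viterbo}, Invent. Math. \textbf{90} (1987), 1--9.

\bibitem[HZ94]{HZ94}
H.~Hofer and E.~Zehnder, \emph{Symplectic invariants and Hamiltonian dynamics}, Birkh\"auser, 1994.

\bibitem[Lee76]{Lee76}
J.~A. Lees, \emph{On the classification of Lagrange immersions}, Duke Math. J. \textbf{43} (1976), 217--224.

\bibitem[LR20]{LR20}
S.~Lisi and A.~Rieser, \emph{Coisotropic Hofer-Zehnder capacities and non-squeezing for relative embeddings}, J. Symplectic Geom. \textbf{18} (2020), 819--865.

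\bibitem[Moh01]{Moh01}
K.~Mohnke, \emph{Holomorphic disks and the chord conjecture}, Ann. of Math. (2) \textbf{154} (2001), 219--222.

\bibitem[Str90]{Str90}
M.~Struwe, \emph{Existence of periodic solutions of Hamiltonian systems on almost every energy surface}, Bol. Soc. Brasil. Mat. (N.S.) \textbf{20} (1990), 49--58.

\bibitem[Wei77]{Wei77}
A.~Weinstein, \emph{Lectures on symplectic manifolds}, CBMS Regional Conference Series in Mathematics, vol.~29, AMS, 1977.

\bibitem[Zeh87]{Zeh87}
E.~Zehnder, \emph{Remarks on periodic solutions on hypersurfaces}, Periodic solutions of Hamiltonian systems and related topics, Reidel, 1987, pp.~267--279.

\end{thebibliography}
\end{document}
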